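\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\y}{\mathbf{y}}

\begin{document}
\title{The information in a census of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symbol is broadcast from the root of a tree through independent copies of an ergodic channel $M$, and an observer is told only how many times each symbol occurs at level $n$. How much does this census reveal about the root? Let $\lam$ be the modulus of the second eigenvalue of $M$.
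\begin{itemize}
\item On the $b$-ary tree with $b\lam^2=1$, the census is asymptotically independent of the root. This proves a conjecture of Mossel and Peres. The total variation distance between its conditional laws has order exactly $n^{-1/2}$. We also find the exact order when $0<b\lam^2<1$.
\item On any tree of bounded degree, and for any subset of a level, this distance is comparable to the best \emph{linear} correlation between the census and the root. The comparison is up to constants for diagonalizable channels with $\lam>0$, and up to a logarithmic factor, which cannot be omitted, in the presence of Jordan blocks. Consequently, some census remains informative if and only if an associated electrical network is transient.
\item This criterion fails for trees of unbounded degree. The threshold, including the critical case, does extend to Galton--Watson trees with finite offspring variance.
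\end{itemize}
\end{abstract}

\section{Introduction}

Let $T$ be a locally finite tree with root $\rho$, and let $M$ be a stochastic matrix, or \emph{channel}, on the symbols $1,\dots,k$, where $k\ge2$. In the broadcast process each vertex $v$ carries a symbol $\sigma_v$. A child of a vertex carrying $i$ receives $j$ with probability $M_{ij}$, independently for different edges. Unless stated otherwise, $M$ is ergodic (irreducible and aperiodic), with stationary distribution $\pi$. We write $\lam=|\lam_2(M)|$ for the second largest modulus of an eigenvalue, and $s$ for the size of the largest Jordan block whose eigenvalue has modulus $\lam$. In particular $s=1$ for reversible channels.

Write $|v|$ for the depth of $v$ and $L_n$ for the set of vertices of depth $n$. The \emph{census} of a nonempty set $A\subset L_n$ is the vector $\mathbf c_A$ with entries $\mathbf c_A(j)=\#\{v\in A:\sigma_v=j\}$. Let $\P^i_A$ be its law given $\sigma_\rho=i$, and put
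\[
D(A)=\max_{i,j}D_V(\P^i_A,\P^j_A),
\]
where $D_V$ is total variation distance. On the $b$-ary tree $T_b$, $b\ge2$, the censuses of the levels form a Markov chain, so $D(L_n)$ is nonincreasing.

\begin{Definition}
Reconstruction for $T_b$ and $M$ is \textbf{census-solvable} if $\lim_n D(L_n)>0$. It is \textbf{solvable} if the same holds with the whole configuration on $L_n$ in place of the census.
\end{Definition}

The work of Kesten and Stigum \cite{KS} gives census-solvability when $b\lam^2>1$. Mossel and Peres \cite{MP} proved that it fails when $b\lam^2<1$. They conjectured that it also fails when $b\lam^2=1$, and verified this for Potts channels and asymmetric binary channels; the conjecture is restated in \cite[Section 4]{Survey}.

For some channels even the whole configuration is uninformative when $b\lam^2\le1$. This holds for the symmetric binary channel \cite{BRZ,Ioffe,EKPS}, and for three and four state Potts channels when $b$ is large \cite{Sly,MSS}. Recent preprints \cite{O3,O4} treat all $b$ for three states and for the four state ferromagnet. In general, however, reconstruction can be solvable strictly below the Kesten--Stigum bound \cite{M01,Sly}, so the conjecture cannot be proved in this way. For general channels, the bound is known to be the threshold for reconstruction from a very noisy boundary \cite{JM} and for reconstruction by low degree polynomials \cite{HM}. Those theorems assume strict inequality, and they do not cover arbitrary functions of the exact census.

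In Section \ref{sec:regular} we prove the conjecture and find the rate of decay. The notation $\asymp$ means that the ratio of the two sides lies between positive constants.

\begin{Theorem}\label{thm:regular}
Reconstruction for $T_b$ and an ergodic channel $M$ is census-solvable if and only if $b\lam^2>1$. Moreover, for $n\ge1$,
\[
D(L_n)\asymp
\begin{cases}
n^{-1/2}&\text{if } b\lam^2=1,\\
n^{s-1}(b\lam^2)^{n/2}&\text{if } 0<b\lam^2<1.
\end{cases}
\]
If $\lam=0$, then $D(L_n)$ decays faster than every exponential.
\end{Theorem}

Without ergodicity there is exactly one more way for the census to be informative.

\begin{Theorem}\label{thm:all}
Let $M$ be any channel, and let $\lam_{\rm tr}$ be the spectral radius of its restriction to the transient symbols (zero if there are none). Reconstruction for $T_b$ and $M$ is census-solvable if and only if $b\lam^2>1$ or $b\lam_{\rm tr}>1$.
\end{Theorem}

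On an irregular tree the censuses need not form a Markov chain, and the coupling method of \cite{MP} is unavailable. In Section \ref{sec:bounded} we show that a second moment computation still gives the answer. For $A\subset L_n$, let $N_v$ be the number of elements of $A$ in the subtree of $v$. Define
\[
\eta(A)=\max_{f,g}\operatorname{Corr}\Big(g(\sigma_\rho),\sum_{u\in A}f(\sigma_u)\Big),
\qquad
\En(A)=\frac1{|A|^2}\sum_{v}\frac{N_v^2}{\lam^{2|v|}},
\]
where $\sigma_\rho$ has law $\pi$, and $f,g$ range over nonconstant real functions.

\begin{Theorem}\label{thm:bounded}
Let $M$ be ergodic with $\lam>0$, and suppose that every vertex of $T$ has at most $\Delta$ children. There are $c,C>0$, depending only on $M$ and $\Delta$, such that for all $n$ and all nonempty $A\subset L_n$, with $\eta=\eta(A)$,
\[
c\,\eta\,\big(\log(e/\eta)\big)^{-3(s-1)}\le D(A)\le C\,\eta\,\big(\log(e/\eta)\big)^{3(s-1)}.
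\]
If $s=1$, then $D(A)\asymp\eta(A)\asymp\En(A)^{-1/2}$.
\end{Theorem}

Example \ref{ex:log} shows that for $s>1$ the upper bound needs a logarithmic factor.

For an infinite tree, let
\[
\Res_n=\min_\mu\sum_{|v|\le n}\mu(v)^2\lam^{-2|v|},
\]
where $\mu$ ranges over unit flows from $\rho$ to $L_n$, and $\mu(v)$ is the flow through $v$. Thus $\Res_n-1$ is the effective resistance from $\rho$ to $L_n$ when the edge above $v$ has resistance $\lam^{-2|v|}$. In terms of the branching number, $\Res_n$ is bounded if $\br(T)\lam^2>1$ and tends to infinity if $\br(T)\lam^2<1$; see \cite{Lyons}. When $\Res_n$ is bounded, a weighted linear estimator reconstructs the root \cite{EKPS,MP}. For the symmetric binary channel, boundedness is also necessary for reconstruction \cite{PP}. For the whole configuration this does not persist: the criterion for the four state ferromagnet is an $L^3$ capacity \cite{Ocap}. For censuses, the binary criterion turns out to hold for every ergodic channel.

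\begin{Theorem}\label{thm:capacity}
Let $T$ be an infinite tree of bounded degree and let $M$ be ergodic with $\lam>0$. Put $D_n^*=\max_{A\subset L_n}D(A)$. If $\Res_n$ is bounded, then $\inf_nD_n^*>0$. Otherwise $D_n^*\to0$. If $s=1$, then $D_n^*\asymp\Res_n^{-1/2}$.
\end{Theorem}

The degree bound cannot be dropped. Example \ref{ex:degree} gives a tree with $\br(T)\lam^2<1$ and $\liminf_nD(L_n)>0$. In Section \ref{sec:gw} we show that the large degrees in a random tree do not have this effect.

\begin{Theorem}\label{thm:gw}
Let $M$ be ergodic, and let $T$ be a Galton--Watson tree whose offspring distribution has mean $b>1$ and finite variance, conditioned to survive. Compute $D(L_n)$ given $T$. Then $D(L_n)\to0$ in probability if and only if $b\lam^2\le1$.
\end{Theorem}

Our main estimate, Proposition \ref{prop:main}, is proved by Fourier analysis in Sections \ref{sec:moments} and \ref{sec:fourier}. At each frequency we cut the tree into subtrees on which the generating function of the census is nearly linear. The nonlinear part above the cut costs a polynomial in the variance accumulated along the cut, whereas the generating function is exponentially small in that variance. Section \ref{sec:open} lists some remaining questions.

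\section{Moments and generating functions}\label{sec:moments}

We regard functions on the symbols as column vectors, and multiply them coordinatewise. For $f\in\mathbb C^k$ put
\[
\langle f\rangle=\sum_i\pi_if(i),\qquad [f]^2=\big\langle|f-\langle f\rangle|^2\big\rangle .
\]
Let $V=\{f\in\mathbb R^k:\langle f\rangle=0\}$. Fix $h$ such that all entries of $M^h$ are positive. Then $[Mf]\le[f]$, and $[M^hf]\le(1-c)[f]$. Until Section \ref{sec:gw}, every vertex has at most $\Delta$ children, and $c,C$ are positive constants depending only on $M$ and $\Delta$.

Put $\omega_m=(m+1)^{s-1}\lam^m$. If $\lam_2(M)=0$, then in this section and the next we take $s=1$ and let $\lam$ be any fixed number in $(0,1)$, on which the constants may depend. Choose $\theta$ and $\kappa$ with $\lam<\theta$ and $\theta^2<\kappa<\lam$. Then
\begin{equation}\label{eq:omega}
[M^mf]\le C\omega_m[f],\qquad \omega_m\le C\theta^m,\qquad
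\sum_{j=0}^m\omega_j\kappa^{m-j}\le C\omega_m .
\end{equation}
Also $\omega_m\asymp\omega_{m+1}$ and $\omega_{m+j}\le C\omega_m$.

Fix $A\subset L_n$, put $N=|A|$, and delete all vertices with $N_v=0$. Write $w\ge v$ if $w$ is in the subtree of $v$, and $\ch(v)$ for the set of children of $v$. Define
\[
X_v(f)=\sum_{u\in A,\,u\ge v}f(\sigma_u),\qquad
a_v(f)=N_v[M^{n-|v|}f],\qquad
Q_v(f)=\sum_{w\ge v}a_w(f)^2 .
\]
Let $X=X_\rho$ and $Q=Q_\rho$. We also use the level sums
\[
W_m=\sum_{|v|=m}N_v^2,\qquad H_m(f)=\sum_{|v|=m}a_v(f)^2=W_m[M^{n-m}f]^2 .
\]
Note that $Q$ is a quadratic form on $V$ with $Q(f)\ge[f]^2$, and that
\begin{equation}\label{eq:parent}
a_v^2\le\Delta\sum_{w\in\ch(v)}a_w^2\qquad(|v|<n).
\end{equation}
When we discuss $X_v$, the superscripts $i$ and $\pi$ indicate that $\sigma_v=i$, or that $\sigma_v$ has law $\pi$. Exponential moment bounds like those in the next lemma appear in \cite{PR}.

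\begin{Lemma}\label{lem:moments}
Let $f\in V$.
\begin{enumerate}
\item[(a)] $\E^ie^{X_v}\le e^{Ca_v+CQ_v}$ and $\E^\pi e^{X_v}\le e^{CQ_v}$. Hence $\E^iX_v^2\le CQ_v$ and $\E^iX_v^4\le CQ_v^2$.
\item[(b)] $cQ_v\le\Var^\pi X_v\le Q_v$.
\item[(c)] If $|v|\le n-2h$, then
$\Var^iX_v\ge c\sum_{w\ge v,\ |w|\ge|v|+2h}a_w^2\ge c'Q_v$.
\end{enumerate}
Only $c'$ depends on $\Delta$.
\end{Lemma}

\begin{proof}
We may take $v=\rho$. Put $g_m=M^{n-m}f$, and let $w^-$ denote the parent of $w$. Then
\begin{equation}\label{eq:mart}
X=Ng_0(\sigma_\rho)+\sum_{w\ne\rho}N_w\big(g_{|w|}(\sigma_w)-g_{|w|-1}(\sigma_{w^-})\big).
\end{equation}
Listed in order of depth, the terms of the sum are martingale differences bounded by $Ca_w$. The first term is bounded by $Ca_\rho$, and is centered under $\pi$. Hoeffding's lemma gives the exponential bounds in (a). Applying them to $\pm f/\sqrt{Q(f)}$ gives the moment bounds.

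Let $d_m=[g_m]^2-[g_{m-1}]^2\ge0$. By \eqref{eq:mart},
\[
\Var^\pi X=H_0+\sum_{m=1}^nW_md_m\le Q .
\]
Since $W_m$ is nonincreasing and $[g_{m-h}]\le(1-c)[g_m]$,
\begin{equation}\label{eq:hsteps}
H_m\le C\sum_{r=m-h+1}^mW_rd_r\qquad(m\ge h).
\end{equation}
For $m<h$ we have $H_m\le H_0+\sum_{r=1}^mW_rd_r$. Summing over $m$ proves (b).

Given $\sigma_\rho=i$, every symbol at depth at least $h$ has law at least $c\pi$. So $\Var^iX\ge c\sum_{m>h}W_md_m$, which by \eqref{eq:hsteps} is at least $c\sum_{m\ge2h}H_m$. The last inequality in (c) follows from \eqref{eq:parent}.
\end{proof}

The largest covariance of $X(f)$ with a function of $\sigma_\rho$ of unit variance is $a_\rho(f)$. Therefore (b) gives
\begin{equation}\label{eq:eta}
\max_f\frac{a_\rho(f)^2}{Q(f)}\le\eta^2\le C\max_f\frac{a_\rho(f)^2}{Q(f)} .
\end{equation}
Allowing complex $f$ does not change the maximum, because both forms split over real and imaginary parts.

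For $z\in V+\ii V$, define the vector $\phi_v=\phi_v^z$ by $\phi_v(i)=\E^ie^{X_v(z)}$. It satisfies
\[
\phi_u=e^z\quad(u\in A),\qquad \phi_v=\prod_{w\in\ch(v)}M\phi_w\quad(|v|<n).
\]
We now linearize this recursion. A \emph{cutset} below $v$ is a set of vertices meeting each path from $v$ to $A$ exactly once.

\begin{Lemma}\label{lem:expand}
Let $\Pi$ be a cutset below $v$, and let $S$ be the set of $y\ge v$ lying strictly above $\Pi$. Let $x\in V$ satisfy $Q_v(x)\le1$. Suppose that vectors $F_y$ satisfy $|F_y|\le\phi_y^x$ for $y\in S\cup\Pi$, and $F_y=\prod_{w\in\ch(y)}MF_w$ for $y\in S$. Let $\zeta_y$ be the product of $\langle F_{y'}\rangle$ over all siblings $y'$ of the vertices $w$ with $v<w\le y$. Then $\|F_y\|_\infty\le C$, $|\zeta_y|\le C$, and for all $m\ge0$,
\[
\Big[M^mF_v-\sum_{w\in\Pi}\zeta_wM^{m+|w|-|v|}F_w\Big]
\le C\sum_{y\in S\cup\Pi,\ y\ne v}\omega_{m+|y|-|v|}[F_y]^2 .
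\]
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:moments}(a), $\|F_y\|_\infty\le C$ and $|\langle F_{y'}\rangle|\le e^{CQ_{y'}(x)}$. The siblings occurring in $\zeta_y$ have disjoint subtrees, so $|\zeta_y|\le e^{CQ_v(x)}\le C$.

Write $MF_w$ as $\langle F_w\rangle$ plus a vector of size $O([F_w])$, and multiply out. Modulo constant vectors,
\begin{equation}\label{eq:onestep}
F_y=\sum_{w\in\ch(y)}\Big(\prod_{w'\in\ch(y)\setminus\{w\}}\langle F_{w'}\rangle\Big)MF_w+E_y,
\qquad [E_y]\le C\sum_{w\ne w'}[F_w][F_{w'}],
\end{equation}
where the last sum is over pairs of distinct children of $y$. Iterate \eqref{eq:onestep} from $v$ down to $\Pi$ and apply $M^m$. The error is $\sum_{y\in S}\zeta_yM^{m+|y|-|v|}E_y$, which we bound using \eqref{eq:omega}.
\end{proof}

\begin{Lemma}\label{lem:linear}
There is $\eps_0\in(0,1]$ with the following property. Suppose that $z\in V+\ii V$ and $Q_v(z)\le\eps_0$, and write $a_y=a_y(z)$. Then
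\begin{equation}\label{eq:local}
[\phi_v]^2\le CB_v,\qquad\text{where}\quad B_v=\sum_{y\ge v}\kappa^{|y|-|v|}a_y^2 .
\end{equation}
Moreover, there is a scalar $\xi_v$ with $|\xi_v|\le C$ such that for all $m\ge0$,
\begin{equation}\label{eq:linear}
\big[M^m\phi_v-\xi_vN_vM^{m+n-|v|}z\big]\le C\sum_{y\ge v}\omega_{m+|y|-|v|}a_y^2 .
\end{equation}
If $z\in\ii V$, then $|\xi_v-1|\le Q_v(z)/2$.
\end{Lemma}

\begin{proof}
We prove $[\phi_v]^2\le KB_v$ by induction from the leaves, with $K$ chosen below. The constants $C$ in this argument do not depend on $K$.

Apply Lemma \ref{lem:expand} with $F=\phi^z$, $x=\operatorname{Re}z$ and $\Pi=\{u\in A:u\ge v\}$. Let $\xi_v$ be the average of $\zeta_u$ over $\Pi$. For $u\in\Pi$ we have $[\phi_u-z]\le Ca_u^2$. The induction hypothesis and the last inequality of \eqref{eq:omega} give
\[
\sum_{y>v}\omega_{m+|y|-|v|}[\phi_y]^2\le CK\sum_{y>v}\omega_{m+|y|-|v|}a_y^2 .
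\]
Hence \eqref{eq:linear} holds with constant $C(1+K)$. By Cauchy--Schwarz and $\omega_j^2\le C\kappa^j$,
\[
\Big(\sum_{y\ge v}\omega_{|y|-|v|}a_y^2\Big)^2\le CQ_vB_v .
\]
So the case $m=0$ yields $[\phi_v]^2\le C_1\big(1+(1+K)^2\eps_0\big)B_v$. The induction closes with $K=2C_1$ and $\eps_0=(1+K)^{-2}$.

If $z\in\ii V$, then $|\langle\phi_y\rangle|\le1$, and $|\langle\phi_y\rangle-1|\le Q_y/2$ by Lemma \ref{lem:moments}(b). Thus $|\zeta_u-1|\le Q_v/2$ for every $u\in\Pi$.
\end{proof}

\section{From generating functions to total variation}\label{sec:fourier}

This section proves our main estimate. Define
\[
\beta=\omega_n+\eta+\max_{f\in V,\ Q(f)\le1}\ \sum_{m=0}^n\omega_mH_m(f).
\]

\begin{Proposition}\label{prop:main}
For every nonempty $A\subset L_n$, we have $c\,\eta^2/\beta\le D(A)\le C\beta$.
\end{Proposition}

The upper bound is trivial for $n\le2h$, so until its proof we assume $n>2h$. We need two sources of decay for the generating function. The first is variance.

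\begin{Lemma}\label{lem:decay}
There is $\eps\in(0,\eps_0/2]$ such that if $x,t\in V$, $|w|\le n-2h$, $Q_w(x)\le1$ and $Q_w(t)\le\eps$, then
\[
|\phi_w^{x+\ii t}|\le e^{-cQ_w(t)}\phi_w^x .
\]
\end{Lemma}

\begin{proof}
Take two independent copies of the process below $w$, both started from $i$. Put $U=X_w(x)+X_w'(x)$, $Y=X_w(t)-X_w'(t)$ and $q=Q_w(t)$. Then
\[
\phi_w^x(i)^2-|\phi_w^{x+\ii t}(i)|^2=\E\big(e^U(1-\cos Y)\big).
\]
If $\eps$ is small, Lemma \ref{lem:moments} gives
\[
\E(1-\cos Y)\ge\tfrac12\E Y^2-\tfrac1{24}\E Y^4\ge cq,
\qquad
\E\big(e^{-U}(1-\cos Y)\big)\le(\E e^{-2U}\,\E Y^4)^{1/2}\le Cq .
\]
By Cauchy--Schwarz, $\E(e^U(1-\cos Y))\ge cq$. Since $\phi_w^x(i)\le C$, the lemma follows.
\end{proof}

The second source is arithmetic. If $M$ has zero entries, the census of a subtree may be confined to a sublattice that depends on its shape. Given $t_0\in V$, call $w\in L_{n-2h}$ \emph{resonant} if $X_w(t_0)$ is almost surely equal, modulo $2\pi$, to a constant that does not depend on $\sigma_w$.

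\begin{Lemma}\label{lem:resonant}
If $w$ is not resonant, then for every $i$, the variable $X_w(t_0)$ is nonconstant modulo $2\pi$ given $\sigma_w=i$.
\end{Lemma}

\begin{proof}
We work modulo $2\pi$. Suppose that $X_w(t_0)$ is constant given $\sigma_w=i$, and let $y\ge w$ have depth $n-h$. Every value $j$ of $\sigma_y$ has positive probability. By the Markov property, given $\sigma_y=j$ the variable $X_y(t_0)$ must equal a constant $\alpha_y(j)$.

The chain can go from $j$ to $1$ in exactly $h$ steps. With positive probability, all the paths from $y$ to $A$ follow the same such trajectory. Hence $\alpha_y(j)=N_yt_0(1)$ for all $j$. Summing over $y$ shows that $w$ is resonant.
\end{proof}

\begin{Lemma}\label{lem:key}
For every $t_0\in V$ there are $\delta,c,C>0$, depending only on $M$, $\Delta$ and $t_0$, such that for all $x,t\in V$ with $Q(x)\le\eps$ and $[t]\le\delta$,
\[
\big[\phi_\rho^{x+\ii(t_0+t)}\big]\le C\beta\,e^{-c\sqrt{Q(t)}} .
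\]
\end{Lemma}

\begin{proof}
Put $z=x+\ii(t_0+t)$ and $z'=x+\ii t$. By \eqref{eq:eta} and homogeneity,
\begin{equation}\label{eq:beta}
\omega_n+a_\rho(z')+\sum_y\omega_{|y|}a_y(z')^2\le C\beta\,(1+Q(t)).
\end{equation}

\medskip\noindent\textbf{Step 1: the cutset.}
Let $\mathcal N$ be the set of nonresonant vertices of $L_{n-2h}$. The subtrees rooted at this level have finitely many possible shapes, and $[x]\le1$. By Lemma \ref{lem:resonant}, the strict triangle inequality and compactness, we can choose $\delta$ so that
\[
Q_w(t)\le\eps\quad(w\in L_{n-2h}),\qquad |\phi_w^z|\le e^{-c}\phi_w^x\quad(w\in\mathcal N).
\]
Call $w$ \emph{quiet} if $|w|\le n-2h$, $Q_w(t)\le\eps$, and the subtree of $w$ contains no element of $\mathcal N$. For quiet $w$, the vector $\phi_w^z$ is $\phi_w^{z'}$ times a scalar of modulus one, and $Q_w(z')\le\eps_0$. If $\rho$ is quiet, the lemma follows from \eqref{eq:linear} and \eqref{eq:beta}. We assume from now on that it is not.

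Let $\Pi$ consist of $\mathcal N$ and the quiet vertices whose parents are not quiet. This is a cutset. Let $S$ be the subtree strictly above it. For $w\in\Pi$, put $r_w=Q_w(t)$ if $w$ is quiet, and $r_w=\eps$ if $w\in\mathcal N$. Let $R=\sum_{w\in\Pi}r_w$. By Lemma \ref{lem:decay} and the choice of $\delta$, there is $c_0>0$ with $|\phi_w^z|\le e^{-c_0r_w}\phi_w^x$ on $\Pi$. Therefore the vectors
\[
F_y=\exp\Big(c_0\sum_{w\in\Pi,\,w\ge y}r_w\Big)\phi_y^z\qquad(y\in S\cup\Pi)
\]
satisfy the hypotheses of Lemma \ref{lem:expand}, and $\phi_\rho^z=e^{-c_0R}F_\rho$.

\medskip\noindent\textbf{Step 2: $R$ controls the size of the problem.}
Let $\ell\ge1$ be the number of leaves of $S$. If $y$ is such a leaf, then either $y$ has a child in $\mathcal N$, or all its children are quiet and $Q_y(t)>\eps$. In both cases $\sum_{w\in\ch(y)}r_w\ge\eps/(\Delta+1)$, by \eqref{eq:parent}. Hence $\ell\le CR$.

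Each level contains at most $\ell$ vertices of $S$, and so at most $\Delta\ell$ vertices of $\Pi$. As $\theta^2<\kappa$, Cauchy--Schwarz gives, for any numbers $b_w\ge0$,
\begin{equation}\label{eq:CS}
\Big(\sum_{w\in\Pi,\,w\ge y}\theta^{|w|-|y|}b_w\Big)^2\le C\ell\sum_{w\in\Pi,\,w\ge y}\kappa^{|w|-|y|}b_w^2 .
\end{equation}
For $y\in S$ we have $a_y(t)\le C\sum_{w\in\Pi,\,w\ge y}\theta^{|w|-|y|}a_w(t)$ by \eqref{eq:omega}. Also $Q_w(t)\le r_w$ on $\Pi$. Applying \eqref{eq:CS} and summing over $y$, we obtain
\begin{equation}\label{eq:QR}
Q(t)=\sum_{y\in S}a_y(t)^2+\sum_{w\in\Pi}Q_w(t)\le C\ell R+R\le CR^2 .
\end{equation}

\medskip\noindent\textbf{Step 3: a bound with polynomial loss.}
We use the heavy path decomposition of Sleator and Tarjan \cite{ST}. For each $y\in S$, choose a \emph{heavy} child $y^*$ whose subtree contains the most leaves of $S$. The other children are \emph{light}. Every product in the error bound of \eqref{eq:onestep} involves a light child, and the vectors $F_w$ are bounded. So, modulo constants,
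\[
F_y=\Big(\prod_{w\text{ light}}\langle F_w\rangle\Big)MF_{y^*}+O\Big(\sum_{w\text{ light}}[F_w]\Big).
\]
Iterate this along the heavy path from $y$ to $\Pi$. The accumulated scalar factors are bounded, as in Lemma \ref{lem:expand}. Thus
\[
[F_y]\le C\sum_w\theta^{|w|-|y|}[F_w],
\]
where $w$ runs over the endpoint of the heavy path and the light children hanging from it. Apply the same inequality to those light children that lie in $S$, and continue. Passing to a light child at least halves the number of leaves of $S$ below, so the procedure ends after at most $1+\log_2\ell$ rounds. It follows that
\[
[F_y]\le C\ell^C\sum_{w\in\Pi,\,w\ge y}\theta^{|w|-|y|}[F_w].
\]
By \eqref{eq:CS} and the last inequality of \eqref{eq:omega},
\begin{equation}\label{eq:poly}
\sum_{y\in S\cup\Pi}\omega_{|y|}[F_y]^2\le C\ell^C\sum_{w\in\Pi}\omega_{|w|}[F_w]^2 .
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.}
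Lemma \ref{lem:expand} and \eqref{eq:poly} give
\[
[F_\rho]\le C\ell^C\sum_{w\in\Pi}\Big([M^{|w|}F_w]+\omega_{|w|}[F_w]^2\Big).
\]
For quiet $w$, use \eqref{eq:linear} with $m=|w|$, together with \eqref{eq:local}. The corresponding summand is at most
\[
CN_w[M^nz']+C\sum_{y\ge w}\omega_{|y|}a_y(z')^2 .
\]
For $w\in\mathcal N$ the summand is at most $C\omega_n$, and $|\mathcal N|\le R/\eps$. By \eqref{eq:beta} and Step 2, $[F_\rho]\le C(1+R)^C\beta$. Hence $[\phi_\rho^z]\le C\beta e^{-c_0R/2}$, and \eqref{eq:QR} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
For the upper bound we use Parseval's identity with a weight, as in the Carlson--Beurling inequality. Fix symbols $i,j$. The vector $\mathbf c_A-N\pi$ takes values in a translate of the lattice $\Lambda=\{\y\in\mathbb Z^k:\sum_l\y_l=0\}$. Let $p(\y)$ be the difference between its probability mass functions given $\sigma_\rho=i$ and given $\sigma_\rho=j$. Then
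\[
\sum_\y p(\y)e^{z\cdot\y}=\phi_\rho^z(i)-\phi_\rho^z(j)\qquad(z\in V+\ii V).
\]
Fix a compact fundamental domain in $V$ for the torus dual to $\Lambda$, and cover it by finitely many of the balls supplied by Lemma \ref{lem:key}. If $Q(x)\le\eps$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_\y p(\y)^2e^{2x\cdot\y}\le C\beta^2\int_Ve^{-c\sqrt{Q(t)}}\,dt\le C\beta^2(\det Q)^{-1/2}.
\end{equation}
Let $f_1,\dots,f_{k-1}$ be a $Q$-orthonormal basis of $V$, and put $|\y|_Q^2=\sum_l(f_l\cdot\y)^2$. Summing \eqref{eq:parseval} over $x=\pm\sqrt\eps f_l$, we find
\[
\sum_\y p(\y)^2e^{c|\y|_Q}\le C\beta^2(\det Q)^{-1/2}.
\]
In the coordinates $f_l\cdot\y$, a fundamental cell of $\Lambda$ has volume of order $(\det Q)^{-1/2}$. It also has bounded diameter, since $[f_l]\le1$. Comparison with an integral gives $\sum_\y e^{-c|\y|_Q}\le C(\det Q)^{1/2}$. By Cauchy--Schwarz, $\sum_\y|p(\y)|\le C\beta$.

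For the lower bound, with $n$ arbitrary, use \eqref{eq:eta} to choose $f\in V$ with $Q(f)=1$ and $a_\rho(f)\ge c\eta$. Lemma \ref{lem:linear}, applied to $z=\ii\tau f$ with $0\le\tau\le\sqrt{\eps_0}$, gives
\[
2D(A)\ge[\phi_\rho^z]\ge c\tau\eta-C\tau^2\beta .
\]
Take $\tau$ to be a small constant multiple of $\eta/\beta$, which is at most $1$.
\end{proof}

\section{Census reconstruction on $T_b$ fails when $b\lam^2\le1$}\label{sec:regular}

For $T_b$ and $A=L_n$ we have $W_m=b^{2n-m}$. Thus $Q$ is the form
\begin{equation}\label{eq:qn}
q_n(f)=\sum_{m=0}^nb^{2n-m}[M^{n-m}f]^2=b^n\sum_{j=0}^n[G^jf]^2,\qquad G=\sqrt b\,M .
\end{equation}
The next lemma says that at criticality no level near the root carries much of the variance, even if $M$ has Jordan blocks. We allow real $b$ for later use.

\begin{Lemma}\label{lem:spread}
Let $b>1$ and $b\lam^2\le1$. There is $\gamma<1$ such that for $n\ge1$, $0\le m\le n$ and $f\in V$,
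\[
b^{2n-m}[M^{n-m}f]^2\le C\big(n^{-1}+\gamma^{n-m}\big)q_n(f).
\]
\end{Lemma}

\begin{proof}
We may assume $n\ge s$. For complex polynomials $P$ of degree less than $s$,
\begin{equation}\label{eq:polyn}
\max_{0\le j\le2n}|P(j)|^2\le\frac Cn\sum_{j=0}^n|P(j)|^2 .
\end{equation}
To see this, rescale $[0,n]$ to $[0,1]$. The averages on the right then converge to the squared $L^2[0,1]$ norm, uniformly on the unit sphere of this finite-dimensional space, and all norms on that space are equivalent.

Write $G^jf$ in a Jordan basis for $G$ on $V+\ii V$. A coordinate belonging to an eigenvalue $\nu$ with $|\nu|=1$ has the form $\nu^jP(j)$, so \eqref{eq:polyn} applies to it. The squared modulus of any other coordinate is at most $C\gamma^j[f]^2$. Now take $j=n-m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Suppose first that $\lam>0$. Taking $f$ in \eqref{eq:eta} to be an eigenvector for $\lam_2(M)$ shows that, on any tree,
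\begin{equation}\label{eq:etalower}
\eta(A)^2\ge1/\En(A).
\end{equation}
Here $\En(L_n)=\sum_{m=0}^n(b\lam^2)^{-m}$.

If $b\lam^2>1$, then $\eta\ge c$. Since always $\beta\le C$, Proposition \ref{prop:main} gives $D(L_n)\ge c$.

If $b\lam^2=1$, then \eqref{eq:etalower} and Lemma \ref{lem:spread} with $m=0$ give $\eta\asymp n^{-1/2}$. The same lemma gives $\sum_m\omega_mH_m(f)\le CQ(f)/n$. So $\beta\asymp\eta$, and Proposition \ref{prop:main} yields $D(L_n)\asymp n^{-1/2}$.

If $0<b\lam^2<1$, then $q_n(f)\asymp b^n[f]^2$. Hence $\eta$ is comparable to the norm of $G^n$ on $V$, which has order $n^{s-1}(\sqrt b\,\lam)^n$. For $Q(f)\le1$,
\[
\omega_n+\sum_m\omega_mH_m(f)\le C\sum_m\omega_mb^{n-m}\omega_{n-m}^2\le Cn^C\max(\lam,b\lam^2)^n=o(\eta).
\]
Again $\beta\asymp\eta$, so $D(L_n)\asymp\eta$.

Finally, suppose $\lam_2(M)=0$. Then $H_m=0$ for $m\le n-k$, and $\eta=0$ for $n\ge k$. Thus $\beta\le C\lam^n$, where $\lam\in(0,1)$ is the arbitrary number chosen in Section \ref{sec:moments}.
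\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
If $\lam=1$, then $M$ has two closed classes or a periodic closed class. In either case two root symbols produce disjoint sets of symbols on every level, so the problem is census-solvable.

Otherwise there is a unique closed class, and the restriction $M'$ of $M$ to it is ergodic. Moreover $\lam=\max(|\lam_2(M')|,\lam_{\rm tr})$, where we put $\lam_2(M')=0$ if the class is a single symbol. For a transient communicating class $J$, the descendants that remain in $J$ form a multitype branching process whose mean matrix is $b$ times the restriction of $M$ to $J$.

If $b\lam_{\rm tr}>1$, one of these processes is supercritical and survives with positive probability \cite[Chapter V]{AN}. A root in the closed class never produces a transient symbol. So the problem is census-solvable.

Suppose that $b\lam_{\rm tr}\le1$. Weighting each of these populations by a Perron eigenvector gives a nonnegative supermartingale, so the population is almost surely bounded. By transience, a population of bounded size dies within $k$ steps with probability bounded below. Hence each process dies out. A path never returns to a class that it has left, so only finitely many vertices carry transient symbols.

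Since $b\lam_{\rm tr}^2<1$, we have $b\lam^2>1$ exactly when $b|\lam_2(M')|^2>1$. In that case Theorem \ref{thm:regular} for $M'$ gives census-solvability. In the other case, choose $m$ so that, for every root symbol, $L_m$ has no transient symbol with probability at least $1-\delta$. Given such a configuration on $L_m$, the census of $L_n$ is a sum of $b^m$ independent censuses for $M'$. Therefore
\[
D(L_n)\le2\delta+b^mD'(L_{n-m}),
\]
where $D'$ refers to $M'$. The last term tends to zero by Theorem \ref{thm:regular}, and $\delta>0$ is arbitrary.
\end{proof}

\section{Linear statistics suffice on trees of bounded degree}\label{sec:bounded}

In this section $\lam=|\lam_2(M)|>0$. Put $w_m=W_m/N^2\le1$, so that $\En=\En(A)=\sum_mw_m\lam^{-2m}$.

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Decompose $V=V'\oplus V''$ into $M$-invariant subspaces, where $V'$ corresponds to the eigenvalues of modulus $\lam$. The projections commute with $M$, so they increase $Q$ by at most a constant factor. We claim that
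\begin{equation}\label{eq:Hm}
H_m(f)\le C(m+1)^{2s-2}\lam^{-2m}\eta^2\qquad\text{whenever }Q(f)\le1 .
\end{equation}
It is enough to consider $f$ in one of the two subspaces.

On $V'$ the norm of $M^{-m}$ is at most $C(m+1)^{s-1}\lam^{-m}$. So for $f\in V'$,
\[
H_m(f)\le N^2[M^{n-m}f]^2\le C(m+1)^{2s-2}\lam^{-2m}a_\rho(f)^2,
\]
and \eqref{eq:Hm} follows from \eqref{eq:eta}.

On $V''$ the norm of $M^j$ is at most $C\lam^j$. So for $f\in V''$ and $r\ge m$,
\[
\lam^{2m}H_m(f)\le C\lam^{2r}N^2[M^{n-r}f]^2 .
\]
Multiply by $w_r\lam^{-2r}$ and sum over $r\ge m$ to get
\begin{equation}\label{eq:tail}
\lam^{2m}H_m(f)\sum_{r\ge m}w_r\lam^{-2r}\le CQ(f)\le C .
\end{equation}
If the sum in \eqref{eq:tail} is at least $\En/2$, then $H_m(f)\le C\lam^{-2m}/\En$. If it is not, then $\En\le2\sum_{r<m}\lam^{-2r}\le C\lam^{-2m}$, and the same bound follows from $H_m(f)\le1$. By \eqref{eq:etalower}, this proves \eqref{eq:Hm}.

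If $s=1$, then \eqref{eq:tail} holds on $V'$ as well. Taking $m=0$ gives $\eta^2\le C/\En$, and so $\eta\asymp\En^{-1/2}$.

Now let $m_0$ be the least nonnegative integer with $\lam^{m_0}\le\eta$. Use \eqref{eq:Hm} for $m\le m_0$, and $\sum_mH_m(f)\le1$ for the remaining terms. This gives
\[
\sum_m\omega_mH_m(f)\le C(m_0+1)^{3s-3}\eta .
\]
Since $\eta^{-2}\le\En\le C\lam^{-2n}$, we have $n\ge m_0-C$, and so $\omega_n\le C\omega_{m_0}$. Therefore $\beta\le C\eta(\log(e/\eta))^{3s-3}$. Both bounds now follow from Proposition \ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:capacity}]
We first show that
\begin{equation}\label{eq:round}
\Res_n\le\min_{A\subset L_n}\En(A)\le C\Res_n .
\end{equation}
The first inequality holds because $N_v/N$ is a unit flow. For the second, let $\mu$ be an optimal flow and put $\tau=2\Res_n\lam^{2n}$. Since $\sum_{u\in L_n}\mu(u)^2\le\tau/2$, the vertices $u\in L_n$ with $\mu(u)\le\tau$ carry at least half of the flow. Put each of them in $A$ independently with probability $\mu(u)/\tau$. Then $\E N^2\ge1/(4\tau^2)$, while
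\[
\E\sum_vN_v^2\lam^{-2|v|}\le\sum_{|v|\le n}\Big(\frac{\mu(v)^2}{\tau^2}+\frac{\mu(v)}\tau\Big)\lam^{-2|v|}\le\frac{C\Res_n}{\tau^2}.
\]
So some nonempty $A$ has $\En(A)\le C\Res_n$.

Together with \eqref{eq:etalower} and Theorem \ref{thm:bounded}, this proves the assertions for bounded $\Res_n$ and for $s=1$. It remains to show that if $D_n^*$ does not tend to zero, then $\Res_n$ is bounded.

By Theorem \ref{thm:bounded} and \eqref{eq:eta}, along a subsequence there are sets $A_n\subset L_n$ and vectors $f_n\in V$ with $Q(f_n)=1$ and $a_\rho(f_n)\ge c$. Put $g_{n,m}=|A_n|M^{n-m}f_n$. Then
\[
\sum_mw_m[g_{n,m}]^2=1,\qquad w_m\ge\Delta^{-m}.
\]
Pass to a further subsequence along which each $g_{n,m}$ converges to a vector $g_m$, and the flows $N_v/N$ converge to a unit flow $\mu$ to infinity. We have $Mg_{m+1}=g_m$ and $g_0\ne0$. By Fatou's lemma,
\[
\sum_v\mu(v)^2[g_{|v|}]^2\le1 .
\]
Some linear functional $\psi$ on $V+\ii V$, and some eigenvalue $\nu$ of $M$ on that space, satisfy $\psi(g_0)\ne0$ and $\psi(Mg)=\nu\psi(g)$ for all $g$ in the invariant subspace $\Gamma=\bigcap_jM^j(V+\ii V)$ spanned by the $g_m$ and their iterates, with the following interpretation. All the $g_m$ lie in $\Gamma$, on which $M$ is invertible, so $g_m=M^{-m}g_0$. Write $g_0$ in a Jordan basis of $\Gamma$, and in one block take the last nonzero coordinate $\psi$. The eigenvector relation is needed only on the invariant subspace where the later coordinates of that block vanish, and there it gives $\psi(g_m)=\nu^{-m}\psi(g_0)$, with $0<|\nu|\le\lam$. Thus $[g_m]\ge c\lam^{-m}$ for some $c>0$. It follows that $\sum_v\mu(v)^2\lam^{-2|v|}<\infty$, so $\Res_n$ is bounded.
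\end{proof}

The next two examples show that neither the degree bound nor the logarithm can be removed.

\begin{Example}\label{ex:degree}
There are an ergodic channel with $s=1$ and a locally finite tree such that $\br(T)\lam^2<1$ and $\liminf_nD(L_n)>0$.
\end{Example}

\begin{proof}
By \cite{M01}, if $b\lam_2>1$, then reconstruction on $T_b$ is solvable for the Potts channel with second eigenvalue $\lam_2$ and sufficiently many symbols. Take such a channel with $b=2$ and $\lam_2=3/5$, so that $b\lam^2<1$.

List the vertices of depth $m$ in $T_2$ as $v_1,\dots,v_{2^m}$, and attach $2^rK_m$ infinite rays to $v_r$. The rays do not change the branching number. With $K_0,\dots,K_{m-1}$ fixed and $K_m\to\infty$, the law of large numbers gives
\[
K_m^{-1}\mathbf c_{L_{m+1}}\longrightarrow\sum_r2^rM_{\sigma_{v_r},\,\cdot}
\]
in probability. Since $M$ is invertible and binary expansions are unique, the limit determines every $\sigma_{v_r}$. Choose $K_m$ inductively so that the census of $L_{m+1}$ determines these symbols with error probability at most $2^{-m}$, for every root symbol. Solvability on $T_2$ then gives $\liminf_nD(L_n)>0$.
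\end{proof}

\begin{Example}\label{ex:log}
There are a channel with $s=2$, trees with $\Delta=4$, and sets $A$ with $\eta=\eta(A)\to0$, such that
\[
D(A)\ge c\,\eta\,\frac{\sqrt{\log(1/\eta)}}{\log\log(1/\eta)} .
\]
\end{Example}

\begin{proof}
Let $f=(1,-1,0)^{\mathsf T}$ and $u=(1,1,-2)$, and let $J$ be the $3\times3$ matrix of ones. Put
\[
M=\tfrac12I+\tfrac16J+\tfrac1{20}fu .
\]
Then $Mf=f/2$, $uM=u/2$, $\lam=1/2$ and $s=2$. Let $T$ be a path of length $m$ followed by a $4$-ary tree of depth $m$, and let $A=L_{2m}$.

For $g\in V$ the vector $(2M)^jg$ is an affine function of $j$. We have
\[
Q(g)\ge N^24^{-m}\sum_{j=0}^m[(2M)^jg]^2,\qquad a_\rho(g)=N4^{-m}[(2M)^{2m}g].
\]
So \eqref{eq:polyn} and \eqref{eq:etalower} give $\eta\asymp2^{-m}m^{-1/2}$.

Let $\nu^l$ be the law of the census when the root of the $4$-ary part carries $l$. Computing $M^m$, we find
\[
\P_A^1-\P_A^2=2^{-m}\Big(\nu^1-\nu^2+\frac m5\sum_lu_l\nu^l\Big).
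\]
By Theorem \ref{thm:regular}, $\|\nu^1-\nu^2\|_1\le Cm^{-1/2}$. Measure depth within the $4$-ary part, and let $v\wedge w$ be the last common ancestor of $v$ and $w$. Since $u\cdot f^2=2$,
\[
\sum_lu_l\int X(f)^2\,d\nu^l=2\sum_{v,w\in A}2^{-2m+|v\wedge w|}\ge4^m .
\]
By Lemma \ref{lem:moments}(a), $X(f)^2/(m4^m)$ has uniformly exponential tails under each $\nu^l$. Truncating it at $C\log m$ gives $\|\sum_lu_l\nu^l\|_1\ge c/(m\log m)$. Hence $D(A)\ge c\,2^{-m}/\log m$ for large $m$.
\end{proof}

\section{Census reconstruction on Galton--Watson trees}\label{sec:gw}

Lemma \ref{lem:resonant}, and Lemma \ref{lem:moments} apart from its last inequality, do not use a degree bound. We combine them with a coupling. Here $A=L_n$, $Z_j=|L_j|$, and $q_n$ is the form \eqref{eq:qn}, with $b$ the offspring mean.

\begin{proof}[Proof of Theorem \ref{thm:gw}]
Call a tree \emph{$n$-typical} if $Q\le Kq_n$ on $V$, and $K^{-1}b^j\le Z_j\le Kb^j$ for all $j\le n$. Without conditioning on survival,
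\[
\E W_m=b^m\,\E Z_{n-m}^2\le Cb^{2n-m}.
\]
Markov's inequality for the trace of $Q$ relative to $q_n$ shows that $Q\le Kq_n$ with probability at least $1-C/K$. Also, $Z_j/b^j$ has a positive finite limit almost surely on survival \cite[Chapter I]{AN}. Given $\delta\in(0,1/2)$, we may therefore fix $K$ so that for every $n$, conditionally on survival, $T$ is $n$-typical with probability at least $1-\delta$. Constants may now depend on $K$, $\delta$ and the offspring distribution.

On an $n$-typical tree, $W_m\ge Z_n^2/Z_m\ge cb^{2n-m}$. For $n\ge2h$, Lemma \ref{lem:moments} then gives
\begin{equation}\label{eq:typical}
\Var^iX(f)\asymp Q(f)\asymp q_n(f).
\end{equation}

Suppose that $b\lam^2>1$, and let $f$ be an eigenvector for $\lam_2(M)$. On an $n$-typical tree, $a_\rho(f)^2\ge cq_n(f)$. By Cauchy--Schwarz, as in \cite{MP},
\[
|\E^iX-\E^jX|^2\le2D(L_n)\big(\E^i|X|^2+\E^j|X|^2\big)\le CD(L_n)\,q_n(f).
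\]
Maximizing over $i,j$ gives $D(L_n)\ge c$.

From now on let $b\lam^2\le1$, and assume that $T$ is $n$-typical. Fix $i,j$, and put $\Phi(t)=\phi_\rho^{\ii t}(i)-\phi_\rho^{\ii t}(j)$.

\medskip\noindent\textbf{Step 1: low frequencies.}
Couple the processes started from $i$ and $j$ so that, along each path, they move independently until they agree and together afterwards. They disagree at $v$ with probability at most $C\gamma_1^{|v|}$, for some $\gamma_1<1$. Subtract the two expansions \eqref{eq:mart}. The terms of the resulting sum are martingale differences, and the term of $w$ vanishes if the processes agree at $w^-$. Hence
\[
|\Phi(t)|^2\le\E|X(t)-X'(t)|^2\le C\sum_m\gamma_1^mH_m(t).
\]
For fixed $m$, Lemma \ref{lem:spread} gives $H_m(t)\le Z_n^2[M^{n-m}t]^2=o(q_n(t))$, uniformly in $t$. As $\sum_mH_m\le Kq_n$, we conclude that
\begin{equation}\label{eq:low}
|\Phi(t)|^2\le o(1)\,q_n(t)\qquad\text{uniformly in }t\in V .
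\end{equation}

\medskip\noindent\textbf{Step 2: decay near the origin.}
An unconditioned tree is $r$-typical with probability bounded below, uniformly in $r$. By Chebyshev's inequality and a union bound, there is $m_0$ such that the following holds outside an event of probability $\delta$. For every $m$ with $m_0\le m\le n-2h$, at least $cb^m$ vertices of $L_m$ have $(n-m)$-typical subtrees.

Let $r\ge2h$, and let $w\in L_{n-r}$ have an $r$-typical subtree. By \eqref{eq:typical} and the fourth moment bound, if $\eps_1$ is small and $q_r(t)\le\eps_1$, then $\|\phi_w^{\ii t}\|_\infty\le e^{-cq_r(t)}$.

Now suppose that $q_{2h}(t)\le\eps_1<q_n(t)$. Let $r$ be the largest index with $q_r(t)\le\eps_1$, and put $m=n-r$. From
\[
bq_r\le q_{r+1}\le(b+b^2)q_r
\]
we get $q_r(t)\ge c$ and $q_n(t)\le b^{Cm}$. In particular $m\ge m_0$ if $q_n(t)$ is large. Conditioning on the symbols of $L_m$ then gives $|\Phi(t)|\le2e^{-cb^m}$. So for some $\alpha>0$,
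\begin{equation}\label{eq:high}
|\Phi(t)|\le Ce^{-c\,q_n(t)^\alpha}\qquad\text{whenever }q_{2h}(t)\le\eps_1 .
\end{equation}

\medskip\noindent\textbf{Step 3: the rest of the torus.}
Fix $t_0\in V$, and consider the shapes that can occur for the subtree joining a vertex of $L_{n-2h}$ to its descendants in $L_n$. If all of them are resonant, then $|\Phi(t_0+t)|=|\Phi(t)|$, so \eqref{eq:low} and \eqref{eq:high} apply near $t_0$. Otherwise, fix a nonresonant shape. Outside an event of probability $o(1)$, it occurs at least $cb^n$ times. Lemma \ref{lem:resonant} then gives $|\Phi|\le2e^{-cb^n}$ on a fixed neighborhood of $t_0$.

Cover the torus by finitely many of these neighborhoods, and note that $\det q_n\le C^n$. Let $p$ be as in the proof of Proposition \ref{prop:main}. Parseval's identity, followed by dominated convergence in $q_n$-orthonormal coordinates, gives
\[
\sum_\y p(\y)^2=o\big((\det q_n)^{-1/2}\big).
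\]
For $\varrho\ge1$, at most $C\varrho^{k-1}(\det q_n)^{1/2}$ lattice points have $|\y|_{q_n}\le\varrho$. By Lemma \ref{lem:moments}(a) and Chebyshev's inequality, the other points have probability at most $C/\varrho^2$ under either root symbol. Thus
\[
\sum_\y|p(\y)|\le o(1)\varrho^{(k-1)/2}+C/\varrho^2 .
\]
Letting $n\to\infty$ and then $\varrho\to\infty$, we see that $D(L_n)=o(1)$ outside an event of probability $2\delta+o(1)$. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{Unsolved problems}\label{sec:open}

\subsection{Jordan blocks}
When $s>1$ and the tree is irregular, Theorem \ref{thm:bounded} determines $D(A)$ only up to a power of $\log(e/\eta)$. We have not tried to optimize this power.

\begin{Problem}
Find the best exponent in the upper bound of Theorem \ref{thm:bounded}. Does $D(A)\ge c\,\eta(A)$ hold for every ergodic channel on trees of bounded degree?
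\end{Problem}

\subsection{Unbounded degrees}
Our proof of Theorem \ref{thm:gw} does not give a sharp rate.

\begin{Problem}
For a Poisson Galton--Watson tree with $b\lam^2=1$, is $D(L_n)$ almost surely of order $n^{-1/2}$ on survival? For deterministic trees, how fast may the degrees grow before Theorem \ref{thm:capacity} fails?
\end{Problem}

\end{document}
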